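# A short proof of Rybakov's classification of ℓ-torsion in an isogeny class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybakov classified the group schemes $B[\ell]$ in an isogeny class of abelian varieties over a finite field with separable Weil polynomial $f$. We derive his theorem from one observation. A module $G$ lifts to a lattice with characteristic polynomial $f$ exactly when $f$ lies in the Fitting ideal $I$ of $G$, and then $I/(f)$ is such a lattice. The proof uses the Smith normal form and a dimension count. It treats all eigenvalues at once.

## 1. The theorem and its known proofs

Let $S$ be a discrete valuation ring with uniformizer $\pi$, valuation $v$, fraction field $K$ and residue field $\kappa$. A bar denotes reduction modulo $\pi$. A *lattice* in a finite-dimensional $K[t]$-module is a $t$-stable, finitely generated $S$-submodule that spans it over $K$.

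The *Newton polygon* $\operatorname{Np}(Q)$ of a monic polynomial $Q=\sum_j Q_jt^{d-j}$ is the lower convex hull of the points $(j,v(Q_j))$, where $v(0)=\infty$. For a partition $m=(m_1\ge\dots\ge m_r>0)$ of $d$, put $M_s=m_1+\dots+m_s$. The *Young polygon* $\operatorname{Yp}(m)$ is the convex polygon joining the points $(M_s,s)$ for $0\le s\le r$. We write $\ge$ for "lies on or above".

Rybakov's main result has an algebraic part and a geometric part. He states the first for $S$ unramified over $\mathbb Z_\ell$. We prove it for every $S$.

**Theorem A** ([R, Theorems 3.1 and 3.2]). *Let $Q\in S[t]$ be monic of degree $d$, and let $m$ be a partition of $d$. If a matrix over $S$ with characteristic polynomial $Q$ has nilpotent reduction of Jordan type $m$, then $\operatorname{Np}(Q)\ge\operatorname{Yp}(m)$. Conversely, if this inequality holds, there is a lattice $T\subset K[t]/(Q)$ such that $t$ is nilpotent of Jordan type $m$ on $T/\pi T$.*

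Now let $A$ be an abelian variety over a finite field $k$, with Weil polynomial $f$, and let $\ell\ne\operatorname{char}k$ be a prime. Isogenies are over $k$. We identify the étale group scheme $A[\ell]$ with the $\mathbb F_\ell[t]$-module of its geometric points, on which $t$ acts as Frobenius.

For each root $\lambda\in\overline{\mathbb F}_\ell$ of $\bar f$, choose a lift $\alpha_\lambda$ in an unramified extension of $\mathbb Z_\ell$. Put
$$Q_\lambda(t)=\prod_{\omega}\bigl(t-(\omega-\alpha_\lambda)\bigr),$$
where $\omega$ runs, with multiplicity, over the roots of $f$ in $\overline{\mathbb Q}_\ell$ that reduce to $\lambda$.

**Theorem B** ([R, Corollaries 3.6 and 3.7]). *Let $G$ be a finite $\mathbb F_\ell[t]$-module with characteristic polynomial $\bar f$, and let $m_\lambda$ be its Jordan type at the eigenvalue $\lambda$. If $G\cong B[\ell]$ for some $B$ isogenous to $A$, then*
$$\operatorname{Np}(Q_\lambda)\ge\operatorname{Yp}(m_\lambda)\quad\text{for all }\lambda .$$
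*If $f$ is separable, the converse holds.*

Conjugate roots give equivalent conditions. In the language of [R], the modules satisfying these conditions are the sums of "distinguished group schemes" attached to $f$, with one summand for each conjugacy class of roots.

### Known proofs

Rybakov's proof has three steps.

1. He reduces to the nilpotent case. This uses a generalized Jordan form, a Hensel decomposition of the Tate module, and an action of an unramified extension of $\mathbb Z_\ell$ on each summand.
2. He bounds each coefficient of $Q$ by analysing which principal minors can be nonzero.
3. He builds a basis from truncations of $Q$ and checks that it spans a suitable lattice.

The shortest earlier proof of Theorem A that I know is due to Wei and Guo [WG, Proposition 2.4]. For step 2, they cut the permutation cycles in each principal minor into paths along Jordan chains. For step 3, they write down a rescaled companion matrix and expand its characteristic polynomial. Their proposition concerns nilpotent reductions, so step 1 is still needed to reach Theorem B.

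Permutation counts and rescaled companion matrices also occur in work of Baraglia and Kamgarpour on the parabolic Hitchin map [BK, §2]. Over $\mathbb C[[\pi]]$, the smallest Jordan type that occurs is determined by Yun [Y] and by Wang, Wen and Wen [WWW, §3]. Related Newton polygon bounds are classical in eigenvalue perturbation theory [LN, MBO].

### What is new

Theorem 1 below solves the lifting problem for an arbitrary reduction, nilpotent or not. It changes the three steps as follows.

1. No reduction to the nilpotent case is needed. The Tate module is never decomposed or given additional structure.
2. The analysis of minors is replaced by one remark: if the $i$-th row of a matrix has entries in an ideal $J_i$, then its determinant lies in $\prod J_i$.
3. No basis or matrix is constructed, and no characteristic polynomial is computed. The ideal that gives the necessary condition also gives the lattice.

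The result is a classification by the single condition $f\in I(G)$ (Corollary 2). Polygons and unramified extensions enter only in §3, where this condition is rewritten in Rybakov's notation.

The necessity half of Theorem 1 is an instance of the standard fact that Fitting ideals grow on passing to quotients [E, §20.2]. We prove it directly. Diagonalizing the unperturbed matrix is a familiar device in perturbation theory [LN], and presentations that are diagonal modulo $\ell$ appear, for another purpose, in [R, §5]. I have not found the converse, that $I/(f)$ is always a lift, in the literature. In the nilpotent case, writing $I/(f)$ in a monomial basis recovers a rescaled companion matrix.

## 2. The lifting theorem

Let $G$ be a $\kappa[t]$-module of dimension $d$. A *lift* of $G$ is an $S[t]$-module $T$, free of rank $d$ over $S$, with $T/\pi T\cong G$. Its characteristic polynomial is that of $t$.

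Write $G$ in terms of its monic invariant factors, some of which may equal $1$:
$$G\cong\bigoplus_{i=1}^d\kappa[t]/(\bar g_i),\qquad \bar g_{i+1}\mid\bar g_i .$$
By lifting $\bar g_d$ and the quotients $\bar g_i/\bar g_{i+1}$, choose monic lifts $g_i\in S[t]$ with $g_{i+1}\mid g_i$. Define
$$I=I(G)=\prod_{i=1}^d(\pi,g_i)\subset S[t].$$
This ideal does not depend on the chosen lifts. It is the Fitting ideal of $G$ over $S[t]$, but we use only the displayed definition.

A product of $d-s$ of the $g_i$ with distinct indices is a multiple of $g_{s+1}\cdots g_d$. Hence
$$I=(u_0,\dots,u_d),\qquad u_s=\pi^s g_{s+1}\cdots g_d. \tag{1}$$

**Theorem 1.** *Let $f\in S[t]$ be monic of degree $d$. Then $G$ has a lift with characteristic polynomial $f$ if and only if $f\in I$. In that case $I/(f)$ is such a lift, and it is a lattice in $K[t]/(f)$.*

*Proof.* Let $t$ act on a lift by a matrix $M$ with $\det(t-M)=f$. Elementary row and column operations over $\kappa[t]$ take $t-\bar M$ to its Smith form $\operatorname{diag}(\bar g_1,\dots,\bar g_d)$. Lift these operations to $S[t]$ and apply them to $t-M$. The determinant changes by a unit, and the $i$-th row of the new matrix has entries in $(\pi,g_i)$. Hence $f\in I$.

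Conversely, let $f\in I$ and put $T=I/(f)$. This is an ideal of $S[t]/(f)$ containing $\pi^d$. So it is a lattice in $K[t]/(f)$, and therefore has rank $d$ and characteristic polynomial $f$.

Write $f=\sum_s c_su_s$ with $c_s\in S[t]$. Then $\bar f=\bar c_0\bar u_0$. Both $\bar f$ and $\bar u_0$ are monic of degree $d$, so $\bar c_0=1$. Thus $u_0=-\sum_{s\ge1}c_su_s$ in $T/\pi T$, and $u_1,\dots,u_d$ generate this module. Since
$$g_su_s=\pi u_{s-1}\qquad(1\le s\le d),$$
sending the generator of $\kappa[t]/(\bar g_s)$ to $u_s$ defines a surjection $G\to T/\pi T$. Both sides have dimension $d$, so it is an isomorphism. ∎

Now take $S=\mathbb Z_\ell$ and $\pi=\ell$.

**Corollary 2.** *Let $A$ have Weil polynomial $f$, and let $G$ be an $\mathbb F_\ell[t]$-module of dimension $\deg f$. If $G\cong B[\ell]$ for some $B$ isogenous to $A$, then $f\in I(G)$. If $f$ is separable, the converse holds.*

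*Proof.* We recall why the modules $B[\ell]$ are exactly the reductions of the lattices in $V=V_\ell(A)$. An isogeny identifies $T_\ell(B)$ with a lattice in $V$, and $B[\ell]=T_\ell(B)/\ell T_\ell(B)$.

Conversely, scale a given lattice $T$ so that it contains $T_\ell(A)$. Then
$$C=T/T_\ell(A)\subset V/T_\ell(A)=A[\ell^\infty](\bar k)$$
is a finite Frobenius-stable subgroup, so $B=A/C$ is defined over $k$. We have $B[\ell^\infty](\bar k)=V/T$, and hence $B[\ell]=\ell^{-1}T/T\cong T/\ell T$.

Both assertions now follow from Theorem 1, since $V\cong\mathbb Q_\ell[t]/(f)$ when $f$ is separable. ∎

## 3. Translation into polygons

**Proof of Theorem A.** For the nilpotent module of type $m$, take $g_i=t^{m_i}$, with $m_i=0$ for $i>r$. By (1), the ideal $I$ is generated by the monomials $\pi^st^{d-M_s}$ for $0\le s\le r$. So $Q\in I$ exactly when
$$v(Q_j)\ge\min\{s:M_s\ge j\}\quad\text{for all }j.$$
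The right side is the height of $\operatorname{Yp}(m)$ at $j$, rounded up. Since valuations are integers and $\operatorname{Yp}(m)$ is convex, we get
$$Q\in\prod_i(\pi,t^{m_i})\iff \operatorname{Np}(Q)\ge\operatorname{Yp}(m). \tag{2}$$
Apply Theorem 1. ∎

**Proof of Theorem B.** By Corollary 2, it suffices to show that the polygon conditions are equivalent to $f\in I(G)$.

Let $W$ be a finite unramified extension of $\mathbb Z_\ell$ containing all the $\alpha_\lambda$. Write $\bar g_i=\prod_\lambda(t-\lambda)^{m_{\lambda,i}}$, so that the nonzero $m_{\lambda,i}$ are the parts of $m_\lambda$. In $W[t]$ we have
$$(\ell,g_i)=\prod_\lambda\bigl(\ell,(t-\alpha_\lambda)^{m_{\lambda,i}}\bigr).$$
Indeed, the factors are pairwise comaximal, so their product is their intersection, which can be computed modulo $\ell$. Multiplying over $i$ and using comaximality again gives
$$I(G)W[t]=\bigcap_\lambda I_\lambda,\qquad I_\lambda=\prod_i\bigl(\ell,(t-\alpha_\lambda)^{m_{\lambda,i}}\bigr).$$
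Since $W$ has a $\mathbb Z_\ell$-basis containing $1$, it follows that $f\in I(G)$ if and only if $f\in I_\lambda$ for all $\lambda$.

Each $Q_\lambda$ lies in $W[t]$ by Galois invariance, and $f=\prod_\mu Q_\mu(t-\alpha_\mu)$. The factors with $\mu\ne\lambda$ are units modulo $I_\lambda$, because they lie outside $(\ell,t-\alpha_\lambda)$, the only maximal ideal containing $I_\lambda$. So $f\in I_\lambda$ if and only if $Q_\lambda(t-\alpha_\lambda)\in I_\lambda$. By (2), applied over $W$ in the variable $t-\alpha_\lambda$, this says $\operatorname{Np}(Q_\lambda)\ge\operatorname{Yp}(m_\lambda)$. ∎

This completes the proof of the main theorem.

## 4. Complement: repeated roots

Rybakov also treats abelian surfaces whose Weil polynomial has repeated roots, with the help of matrix factorizations [R, §§5–6]. These can be avoided too.

For monic $f\in S[t]$, let $\mathcal R(f)$ be the class of reductions of lattices in the semisimple $K[t]$-module with characteristic polynomial $f$. Theorem 1 determines $\mathcal R(f)$ for squarefree $f$. Frobenius acts semisimply on $V_\ell(A)$. So if $f$ is the Weil polynomial of $A$, the proof of Corollary 2 shows that $\mathcal R(f)$ consists of the modules $B[\ell]$ with $B$ isogenous to $A$.

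Part (b) below is essentially [R, Proposition 3.5].

**Proposition 3.**

*(a) Let $f',f''\in S[t]$ be monic and coprime in $K[t]$. Then $G\in\mathcal R(f'f'')$ if and only if $G$ has a submodule in $\mathcal R(f')$ with quotient in $\mathcal R(f'')$.*

*(b) Let $P\in S[t]$ be monic and squarefree of degree $1$ or $2$. Then $\mathcal R(P^n)$ consists of the direct sums of $n$ members of $\mathcal R(P)$.*

*Proof.* (a) Given a lattice $T$, let $T'$ be the kernel of $f'$ on $T$. The quotient $T/T'$ is free over $S$, so $0\to T'\to T\to T/T'\to0$ stays exact modulo $\pi$. This gives the required submodule.

Conversely, write the action of $t$ on $G$ as a block triangular matrix. Lift the diagonal blocks to matrices that are semisimple over $K$ with characteristic polynomials $f'$ and $f''$. Lift the off-diagonal block arbitrarily. The result is semisimple over $K$, because $f'$ and $f''$ are coprime.

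(b) Such direct sums clearly occur, and the case $\deg P=1$ is immediate. Let $\deg P=2$ and $G\in\mathcal R(P^n)$. Then $G$ is killed by $\bar P$ and has characteristic polynomial $\bar P^n$. So $G$ is a sum of $n$ modules, each isomorphic to $\kappa[t]/(\bar P)$ or, when $\bar P=(t-\bar a)^2$ with $a\in S$, to $E=(\kappa[t]/(t-\bar a))^2$.

The module $\kappa[t]/(\bar P)$ always lies in $\mathcal R(P)$. If $E$ occurs, then $G$ has $r>n$ Jordan blocks. Evaluating $P^n\in I(G)$ at $a$ gives $\pi^r\mid P(a)^n$, so $\pi^2\mid P(a)$. Hence $P\in(\pi,t-a)^2=I(E)$, and $E\in\mathcal R(P)$ by Theorem 1. ∎

Theorem 1 and Proposition 3 determine $\mathcal R(f)$ whenever every repeated irreducible factor of $f$ has degree at most $2$. This includes every quartic, and so every abelian surface.

For example, the case for which [R] uses matrix factorizations is Theorem 6.1(7c)(ii) there. In it, $f=(t-a)^2P$, where $P$ is separable, $P(a)\neq0$ and $\bar P=(t-\bar a)^2$, and $G$ has Jordan type $(2,2)$. This $G$ has exactly one submodule of type $(1,1)$, and the quotient also has type $(1,1)$. By Proposition 3(a) and Theorem 1, it occurs if and only if $\ell^2\mid P(a)$, which is Rybakov's condition.
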